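\documentclass[aps,12pt,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{\mathcal{E}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}

\begin{document}

\title{A twistor gauge for the energy of topologically massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove nonlinear energy theorems for $D=3$ topologically massive gravity by imposing the two-surface twistor equation, instead of Witten's, on the supersymmetry parameter. The Cotton term then becomes a total derivative, and what remains is a square. On slices of topology $\mathbb{R}^2$, asymptotically flat energy is manifestly non-negative and vanishes only for flat space. In AdS we obtain sharp bounds that exclude BTZ exteriors, and show that regular solutions of chiral gravity have constant curvature and non-negative energy. The topological hypothesis cannot be dropped: we construct smooth two-ended vacuum solutions of negative energy, both in the flat theory and in chiral gravity.
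\end{abstract}

\maketitle

\section{Introduction}

Topologically massive gravity (TMG) [1] and its cosmological version (CTMG) [2] propagate one graviton, which is not a ghost if the Einstein term has the sign opposite to that of general relativity (GR). Deser [3] argued from supergravity (SUGRA) that the full energy is then positive. He derived a spinorial formula for it and asked for a gauge in which its sign is visible. To our knowledge none has been found. Witten's gauge [4] leaves a Cotton term of indefinite sign [5]. The best bound we know of, due to Sezgin and Tanii [6], has an indefinite integral quadratic in the Cotton tensor on its right side. It gives positivity for type N spacetimes, provided a certain spinor equation is solvable.

Two related questions have also stayed open. Chiral gravity, which is CTMG at $\mu\ell=1$ with the GR sign and Brown--Henneaux (BH) boundary conditions, was conjectured to have positive energy [7]. This is known perturbatively and for stationary axisymmetric solutions [8]. Its non-Einstein solutions in [9] are singular, and that paper asks whether regular ones exist. For the ghost-free sign, the BTZ black hole [10] has negative mass. It was conjectured to be unreachable from regular configurations, with supporting evidence from circularly symmetric examples [11].

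We address all three questions. For slices of topology $\mathbb{R}^2$, with no symmetry or smallness assumption, we prove flat-space positivity (Theorem 1), AdS bounds that exclude BTZ (Theorem 2), and rigidity and positivity of chiral gravity (Theorem 3). Theorem 4 shows that positivity fails on $\mathbb{R}\times S^1$, so the unrestricted statements in [3] and [7] do not hold.

Our gauge condition is Penrose's two-surface twistor equation, familiar from $D=4$ quasi-local mass [12]. It suits TMG because the Chern--Simons term is a gauge theory of the conformal group [13]. The Hill operator that appears in AdS is well known from $D=3$ Einstein gravity [14].

\section{SUGRA charge in twistor gauge}

We use signature $(-++)$, $\kappa=8\pi G>0$, $\mu\neq0$ and $\Lambda=-\lambda^2\le0$. Define
\be
s_{\mu\nu}=R_{\mu\nu}-\tfrac14Rg_{\mu\nu}-\tfrac12\Lambda g_{\mu\nu},\qquad
C_{\mu\nu}=\epsilon_\mu{}^{\alpha\beta}\nabla_\alpha s_{\beta\nu},
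\ee
so that $\E_{\mu\nu}\equiv G_{\mu\nu}+\Lambda g_{\mu\nu}=s_{\mu\nu}-g_{\mu\nu}\,{\rm tr}\,s$. With the ghost-free sign, the field equations are
\be\label{eom}
\E_{\mu\nu}+\mu^{-1}C_{\mu\nu}=-\kappa T_{\mu\nu}.
\ee
All fields are smooth, and sources, if present, obey the dominant energy condition. Let $\Sigma$ be a connected spacelike surface with metric $q$, area form $dA$ and adapted frame $(e_0,e_1,e_2)$, where $e_0$ is the future normal and $\epsilon_{012}=1$. Its extrinsic curvature is $K_{ij}=g(\nabla_ie_0,e_j)$.

Spinors are real and commuting. Writing $\alpha=(\alpha_1,\alpha_2)$ as $w=\alpha_1+i\alpha_2$, we take
\be
\gamma_0w=iw,\qquad\gamma_1w=w^*,\qquad\gamma_2w=iw^*,\qquad
\bar\alpha\beta=\alpha_2\beta_1-\alpha_1\beta_2 .
\ee
Then $\gamma_a\gamma_b=g_{ab}+\epsilon_{abc}\gamma^c$ and $\overline{\gamma_a\alpha}=-\bar\alpha\gamma_a$. The vector $V^a=\bar\alpha\gamma^a\alpha$ is future null, with $V^0=|\alpha|^2$. Introduce
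\be
\Gamma=\gamma_\mu dx^\mu,\qquad S=\gamma^\nu s_{\nu\mu}dx^\mu,\qquad D=\nabla-\tfrac12\lambda\Gamma ,
\ee
all pulled back to $\Sigma$. Symmetry of $s$ gives $\Gamma\wedge S=S\wedge\Gamma$. Expressing the Riemann tensor through $s$, we have
\be\label{curv}
D^2=\tfrac12\Gamma\wedge S=\tfrac12\E_{0a}\gamma^a\,dA,\qquad
\nabla S=C_{0a}\gamma^a\,dA,\qquad\Gamma\wedge\Gamma=2\gamma^0dA .
\ee

Witten's gauge sets the $\gamma$-trace of $D_i\alpha$ to zero. We set the rest to zero:
\be\label{tw}
D_i\alpha=\gamma_i\eta\qquad(i=1,2)
\ee
for some spinor $\eta$ on $\Sigma$. Then $\overline{D\alpha}\wedge D\alpha=-2|\eta|^2dA$, so
\be\label{one}
d(\bar\alpha D\alpha)=\bar\alpha D^2\alpha-2|\eta|^2dA=\left(\tfrac12\E_{0a}V^a-2|\eta|^2\right)dA .
\ee
Differentiating (\ref{tw}) gives $D^2\alpha=-\Gamma\wedge\nabla\eta-\frac12\lambda\,\Gamma\wedge\Gamma\eta$. Since $d(\bar\eta\Gamma\eta)=-2\bar\eta\,\Gamma\wedge\nabla\eta$,
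\be\label{two}
\bar\eta D^2\alpha=\tfrac12d(\bar\eta\Gamma\eta)-\lambda|\eta|^2dA .
\ee
Finally, $\nabla\alpha=\Gamma\zeta$ with $\zeta=\eta+\frac12\lambda\alpha$, so
\be\label{three}
d(\bar\alpha S\alpha)=C_{0a}V^adA-2\bar\zeta\,\Gamma\wedge S\alpha=C_{0a}V^adA-4\bar\zeta D^2\alpha .
\ee
When (\ref{one}) and (\ref{two}) are inserted in (\ref{three}), the $|\eta|^2$ terms cancel and the Cotton constraint is exact:
\be
C_{0a}V^adA=d\left(\bar\alpha S\alpha+2\bar\eta\Gamma\eta+2\lambda\,\bar\alpha D\alpha\right).
\ee
Combining this with (\ref{one}) and the $0a$ components of (\ref{eom}) gives our basic identity,
\begin{align}
dB&=\left(4|\eta|^2+\kappa T_{0a}V^a\right)dA\ \ge\ 0,\label{main}\\
B&\equiv-2\left(1+\frac\lambda\mu\right)\bar\alpha D\alpha-\frac1\mu\,\bar\alpha S\alpha-\frac2\mu\,\bar\eta\Gamma\eta .\nonumber
\end{align}
The first two terms of $B$ are, up to normalization, the SUGRA charge of [3,6]. The third is new, and will vanish at infinity.

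To solve (\ref{tw}) we write it in components. With $\omega=g(e_2,\nabla e_1)$,
\be\label{nab}
\nabla_jw=e_j(w)+\tfrac i2\,\omega(e_j)\,w+\tfrac i2(K_{j1}+iK_{j2})\,w^* ,
\ee
and (\ref{tw}) says $(\nabla_1+i\nabla_2)w=0$. In an isothermal coordinate, $q=e^{2\sigma}|dz|^2$ and $\omega={*d\sigma}$. Setting $w=e^{\sigma/2}u$, we get
\be\label{vek}
\bar\partial u+b\,u^*=0,\qquad b=\tfrac i4e^\sigma(K_{11}-K_{22}+2iK_{12}).
\ee
This is the equation of generalized analytic functions [15]. We will use their similarity principle: if $\bar\partial\varphi=b\,u^*/u$, with the right side set to zero where $u=0$, then $e^\varphi u$ is holomorphic.

The cases of equality all rest on one observation.

\medskip\noindent{\bf Lemma 1.} {\it Suppose the right side of (\ref{main}) vanishes on $\Sigma$ for two linearly independent solutions of (\ref{tw}). Then on $\Sigma$ we have $T_{\mu\nu}=0$, $s_{0a}=0$, $s_{11}+s_{22}=0$, and $\Phi=e^{2\sigma}(s_{11}-is_{12})$ is holomorphic.}

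\medskip\noindent{\it Proof.} Both spinors are $D$-parallel, hence independent at each point, so $\E_{0a}=0$ by (\ref{curv}). The non-negative quadratic form $\alpha\mapsto T_{0a}V^a$ vanishes on a basis, hence identically. So $T_{0a}=0$, and the energy condition gives $T_{\mu\nu}=0$. The trace of (\ref{eom}) now gives ${\rm tr}\,s=0$, so $s=\E$, $s_{0a}=0$ and $s_{11}+s_{22}=0$. Because $s_{0a}=0$, the constraint $C_{0j}=0$ says that the intrinsic curl of $s_{ij}$ vanishes. For a traceless tensor this is $\bar\partial\Phi=0$. $\square$

\section{TMG energy}

Let $\Lambda=0$. Isolated systems in $D=3$ are asymptotically conical [16]. We assume that outside a compact set there are Cartesian coordinates $X$ in which
\be\label{af}
q_{ij}=|X|^{2k-2}\left(\delta_{ij}+O_2(|X|^{-\delta})\right),\quad
K=O_1(|X|^{-k-\delta}),\quad s=O(|X|^{-k-\delta}),
\ee
with $k>0$ and $0<\delta<1$. Here $K$ and $s$ denote orthonormal components, and $O_n$ means that each of the first $n$ derivatives gains a power of $|X|^{-1}$. The cone's total angle is $2\pi k$. The energy is the deficit angle with the sign reversed relative to GR,
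\be
E=2\pi(k-1)/\kappa .
\ee

\medskip\noindent{\bf Theorem 1.} {\it Let $\Sigma\simeq\mathbb{R}^2$ obey (\ref{af}). There is a global isothermal coordinate $z$, and for each $u_\infty$ with $|u_\infty|=1$ a solution of (\ref{vek}) tending to $u_\infty$, for which
\be\label{flatE}
\kappa E=\lim_{R\to\infty}R^{1-k}\int_{|z|<R}\left(4|\eta|^2+\kappa T_{0a}V^a\right)dA .
\ee
Hence $E\ge0$. If $E=0$, the sources and the spacetime curvature vanish on $\Sigma$.}

\medskip\noindent{\it Proof.} Put $Z=X^1+iX^2$. The Beltrami coefficient of $q$ is $O_2(|Z|^{-\delta})$. In the coordinate $1/Z$ it is therefore $C^{0,\delta}$ and vanishes at the origin. By the Korn--Lichtenstein theorem, there is a $C^{1,\delta}$ isothermal coordinate about that point [17]. Thus $\Sigma\cup\{\infty\}$ is a Riemann sphere, with uniformizing coordinate $z=Z+O(|Z|^{1-\delta})$. Schauder estimates on dyadic annuli improve $O$ to $O_2$, so
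\be
\sigma=(k-1)\log|z|+O_1(|z|^{-\delta}),\qquad b=O_1(|z|^{-1-\delta}).
\ee

Let $\Pi$ be the Cauchy transform, $\bar\partial\,\Pi=1$. The map $u\mapsto\Pi(bu^*)$ sends bounded sets of continuous functions to equicontinuous sets that are uniformly $O(|z|^{-\delta})$, so it is compact. If $u+\Pi(bu^*)=0$, then $u\exp\Pi(bu^*/u)$ is entire and tends to zero, so $u=0$. By the Fredholm alternative, $u+\Pi(bu^*)=u_\infty$ has a unique bounded solution. It solves (\ref{vek}), and interior estimates give $u=u_\infty+O_1(|z|^{-\delta})$.

On the circle $|z|=R$, whose length is $O(R^k)$, we have $|w|^2=R^{k-1}(1+o(1))$ and $|\eta|=O(R^{-k}|w|)$. From (\ref{nab}),
\be
-2\bar\alpha\nabla\alpha=|w|^2\omega+2\,\Im(w^*dw)+O(|K||w|^2).
\ee
The first term integrates to $R^{k-1}\left(2\pi(k-1)+o(1)\right)$. The other two, and $\bar\alpha S\alpha$, contribute $O(R^{k-1-\delta})$, while $\bar\eta\Gamma\eta$ contributes $O(R^{-1})$. Stokes' theorem applied to (\ref{main}) gives (\ref{flatE}).

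If $E=0$, then $k=1$ and the integrand of (\ref{flatE}) vanishes, both for $u_\infty=1$ and for $u_\infty=i$. The function $\Phi$ of Lemma 1 is entire and tends to zero, so $s=0$ on $\Sigma$. $\square$

\medskip This is the manifestly positive form asked for in [3]. [The factor $R^{1-k}$ compensates for the growth of the spinor on a cone.]

\section{CTMG energy}

Set $\lambda=1/\ell=1$, so that $\mu$ stands for $\mu\ell$. We impose BH conditions [18] in Fefferman--Graham form,
\be\label{fg}
g=d\rho^2-e^{2\rho}dx^+dx^-+L_+(dx^+)^2+L_-(dx^-)^2+h_{AB}\,dx^Adx^B ,
\ee
with $x^\pm=t\mp\phi$ and $\epsilon_{t\rho\phi}>0$. The $L_\pm(t,\phi)$ are smooth, and $h_{AB}$ and its first two derivatives tend uniformly to zero as $\rho\to\infty$. [In vacuum, $R=-6$ forbids an $O(1)$ term $dx^+dx^-$.] A {\it regular slice} is a spacelike $\Sigma\simeq\mathbb{R}^2$ that coincides with $t=0$ outside a compact set.

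Global AdS has $L_\pm=-1/4$. Conical defects have constant $L_\pm\in(-1/4,0)$, and BTZ has constant $L_\pm\ge0$. The standard charges [18], with the ghost-free sign and measured from AdS, are
\be\label{charges}
E_\pm=-\frac{c_\pm}\kappa\oint\left(L_\pm+\tfrac14\right)d\phi,\qquad c_\pm=1\pm\frac1\mu ,
\ee
with $E=E_++E_-$ and $J=E_+-E_-$. On antiperiodic functions define
\be
H_\pm[f]=\oint\left(f'^2+L_\pm f^2\right)d\phi ,
\ee
and let $\nu_1^\pm\le\nu_2^\pm\le\dots$ be the eigenvalues of this form. Their signs are invariant under BH transformations, under which $f$ has weight $-1/2$. For constant $L_\pm$ we have $\nu_1^\pm=\nu_2^\pm=L_\pm+1/4$. Reversing $\phi$ and the orientation flips $\mu$ and exchanges the labels $\pm$, so we need only derive the $+$ statements.

We first record the asymptotic geometry. Put $x=e^{-\rho}$. The shape operator of the cylinders $\rho={\rm const}$ is $1-x^2\mathcal{L}+o(x^2)$, where $\mathcal{L}$ is the traceless tensor built from $L_\pm$. The Riccati, Gauss and Codazzi equations then give, in an orthonormal frame,
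\be\label{sfall}
s=o(x^2).
\ee
On $\Sigma$ we have $q=d\rho^2+a^2d\phi^2$, with $a^2=e^{2\rho}+L_++L_-+o(1)$. In the polar frame $e_1=\partial_\rho$, $e_2=a^{-1}\partial_\phi$,
\be\label{K}
\omega=\partial_\rho a\,d\phi,\quad K_{11}=0,\quad K_{12}=x^2\left(L_--L_++o(1)\right),\quad K_{22}=O(x^3).
\ee
With a prime for $\partial_\phi$, equation (\ref{nab}) gives
\be\label{Dphi}
D_\phi\alpha=\left(\alpha_1'-\chi\alpha_1-P\alpha_2,\ \ \alpha_2'+\chi\alpha_2+Q\alpha_1\right),
\ee
where $\chi=\frac12aK_{22}=O(x^2)$ and
\begin{align}
P&=\tfrac12(\partial_\rho a+a-aK_{12})=a\,(1+o(1)),\nonumber\\
Q&=\tfrac12(\partial_\rho a-a+aK_{12})=-a^{-1}(L_++o(1)).
\end{align}
Let $\mathcal{S}$ be the space of solutions of (\ref{tw}) for which, in the polar frame, $v=w/\sqrt a$ extends continuously to $x=0$ with a real boundary value $f(\phi)$. This $f$ is antiperiodic, because the frame turns once.

\medskip\noindent{\bf Lemma 2.} {\it On a regular slice, $\mathcal{S}$ is two-dimensional. For each nonzero element, $f$ is $C^1$, has exactly one zero on the circle, and obeys
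\be\label{ads}
-2c_+H_+[f]=\int_\Sigma\left(4|\eta|^2+\kappa T_{0a}V^a\right)dA .
\ee}

\noindent{\it Proof.} Near infinity, $x^2q=dx^2+(xa)^2d\phi^2$ is $C^{1,1}$ up to $x=0$. The compactified slice is therefore mapped conformally onto $|z|\le1$ by a $C^{2,\beta}$ diffeomorphism, for $0<\beta<1$ [17]. Near the boundary $xe^\sigma$ is positive and $C^{1,\beta}$, and $K/x$ is Lipschitz. Hence $b\in C^{0,\beta}$ on the closed disc. If $\vartheta$ is the angle from the $z$-frame to the polar frame, then
\be
v=e^{-i\vartheta/2}\,(xe^\sigma)^{1/2}(xa)^{-1/2}\,u ,
\ee
and $e^{i\vartheta}=z$ on the boundary. Our boundary condition is thus $u=zu^*$ on $|z|=1$.

Consider $\bar\partial$ from the $C^{1,\beta}$ functions obeying this condition to $C^{0,\beta}$. By Fourier expansion, its kernel is $\{c+c^*z:c\in\mathbb{C}\}$. It is also onto. Indeed, the Cauchy transform gives a preimage whose boundary defect $u-zu^*=\sum d_nz^n$ has $d_{1-n}=-d_n^*$, and subtracting $\sum_{n\ge1}d_nz^n$ removes the defect. The real index is therefore 2. The term $bu^*$ is a compact perturbation, so (\ref{vek}) has at least two independent $C^{1,\beta}$ solutions in $\mathcal{S}$.

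Conversely, take any element of $\mathcal{S}$. In the similarity principle, choose $\varphi$ H\"older continuous and real on the boundary, by adding a holomorphic function to $\Pi(bu^*/u)$. Then $e^\varphi u$ obeys the same boundary condition, so it equals $c+c^*z$. Thus $u(0)=0$ implies $u=0$, which gives $\dim\mathcal{S}=2$. A nonzero $u$ vanishes on the boundary only at $z=-c/c^*$.

In the polar frame, (\ref{tw}) reads $\partial_xv=iv'+O(x)$. Since $v$ is $C^1$ up to the boundary and real there, $\Im v=xf'+o(x)$. So, uniformly in $\phi$,
\be
\frac{\alpha_1}{\sqrt a}\to f,\qquad\frac{\alpha_1'}{\sqrt a}\to f',\qquad
\sqrt a\,\alpha_2\to f',\qquad\frac{\alpha_2'}{\sqrt a}\to0 .
\ee
By (\ref{Dphi}), $a|\eta|^2=|D_\phi\alpha|^2/a\to0$, so $\oint\bar\eta\Gamma\eta\to0$. By (\ref{sfall}), $\oint\bar\alpha S\alpha=O(a^2|s|)\to0$. One integration by parts gives
\be
\oint\bar\alpha D\alpha=\oint\left(2\alpha_2\alpha_1'-2\chi\alpha_1\alpha_2-P\alpha_2^2-Q\alpha_1^2\right)d\phi\ \to\ H_+[f].
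\ee
Now (\ref{ads}) follows from (\ref{main}). $\square$

\medskip\noindent{\bf Lemma 3.} {\it Suppose that, for one chirality, the right side of (\ref{ads}) vanishes on all of $\mathcal{S}$. Then $T_{\mu\nu}=s_{\mu\nu}=0$ on $\Sigma$. For both chiralities, $\nu^\pm_1=\nu^\pm_2=0$ and $\oint(L_\pm+\frac14)\,d\phi\ge0$, with equality only if $L_\pm\equiv-1/4$.}

\medskip\noindent{\it Proof.} By (\ref{sfall}), the function $\Phi$ of Lemma 1 is $O(x^{-2})\,o(x^2)$. It tends to zero on the boundary, so it vanishes, and $s=0$ on $\Sigma$. The connection $D$ is then flat on $\Sigma$ for either chirality. It has a two-dimensional space of parallel spinors, since $\Sigma$ is simply connected. Their radial equations are
\be
\partial_\rho\alpha_1=\tfrac12(1+K_{12})\alpha_1,\qquad\partial_\rho\alpha_2=-\tfrac12(1+K_{12})\alpha_2 .
\ee
So $\alpha_1/\sqrt a$ and $\sqrt a\,\alpha_2$ have uniform limits $f$ and $f_1$, and $\alpha\in\mathcal{S}$. The limit of $D_\phi\alpha=0$ is $f'=f_1$, $f_1'=L_+f$. Thus zero is a double eigenvalue of $H_+$, and by Lemma 2 its eigenfunctions have one zero each. Antiperiodic eigenfunctions belonging to $\nu_{2n-1}$ and $\nu_{2n}$ have $2n-1$ zeros [19], so $\nu_1^+=\nu_2^+=0$ and $H_+\ge0$. Therefore
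\be
\oint\left(L_++\tfrac14\right)d\phi=H_+[\cos(\phi/2)]+H_+[\sin(\phi/2)]\ge0 .
\ee
Equality makes both functions zero modes, which forces $L_+\equiv-1/4$. $\square$

\medskip\noindent{\bf Theorem 2.} {\it On a regular slice:

(a) $\nu_2^\pm\le0$ for each chirality with $c_\pm>0$. Hence, for every $\mu$, the $L_\pm$ cannot be those of a BTZ black hole, of a conical defect, or of a BH transform of either.

(b) If $|\mu|\ge1$ and $L_\pm$ are constant, then $E\ge|J|$. If also $E=0$, then $T_{\mu\nu}=s_{\mu\nu}=0$ on $\Sigma$ and $L_\pm=-1/4$.}

\medskip\noindent{\it Proof.} If $c_+>0$, Lemma 2 gives a two-dimensional space on which $H_+\le0$, so $\nu_2^+\le0$ by the min-max principle. At least one of $c_\pm$ is positive, while the listed geometries have $\nu_1^\pm>0$ for both signs. This proves (a).

For (b), normalize $\oint f^2d\phi=2\pi$. For constant $L_+$, (\ref{charges}) and (\ref{ads}) give
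\be\label{adsE}
\kappa E_+=\int_\Sigma\left(2|\eta|^2+\tfrac12\kappa T_{0a}V^a\right)dA+c_+\oint\left(f'^2-\tfrac14f^2\right)d\phi .
\ee
The last integral is non-negative for antiperiodic $f$. Since $c_\pm\ge0$, both $E_\pm\ge0$, which is $E\ge|J|$. If $E=0$, apply Lemma 3 to a chirality with $c_\pm>0$. $\square$

\medskip Constancy of $L_\pm$ in (b) means that no boundary gravitons are excited. Some such condition is needed: with the ghost-free sign, a BH transform of the vacuum has $E_+<0$ whenever $c_+>0$ and $L_+\not\equiv-1/4$. Part (a) is the invariant statement, and it allows arbitrary boundary gravitons. As long as the BH charges are conserved, it shows that regular data cannot evolve to a BTZ exterior, as conjectured in [11].

At $|\mu|=1$ one of the $c_\pm$ vanishes, so the right side of (\ref{ads}) vanishes for that chirality and Lemma 3 applies. The vacuum equations do not depend on the overall sign of the action, and the energy of chiral gravity is $-E$. We have proved the following.

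\medskip\noindent{\bf Theorem 3.} {\it In chiral gravity, $R_{\mu\nu}=-2g_{\mu\nu}$ at every point of a regular slice. A solution foliated by regular slices is therefore locally AdS. Its energy,
\be
E_{\rm chiral}=\frac2\kappa\oint\left(L_++\tfrac14\right)d\phi\qquad(\mu=1),
\ee
is non-negative, and vanishes only if $L_+\equiv-1/4$.}

\section{Two-ended solutions}

We used the topology of $\Sigma$ to solve (\ref{vek}). To see that this is no artifact, consider the constant-curvature ends
\be\label{end}
ds^2=-N^2dt^2+\frac{da^2}{N^2}+a^2\left(d\phi+\frac j{a^2}dt\right)^2,\qquad N^2=m-\Lambda a^2+\frac{j^2}{a^2},
\ee
at large $a$. For $\Lambda=0$ we require $m=k^2>0$. For $\Lambda=-1$, $m=-2(L_++L_-)$ and $j=L_--L_+$ are arbitrary.

\medskip\noindent{\bf Theorem 4.} {\it For every $\mu\ne0$, $\Lambda\le0$ and such $(m,j)$, there is a smooth non-Einstein vacuum solution on $(-\tau,\tau)\times\mathbb{R}\times S^1$, for some $\tau>0$. Its slices are complete and spacelike, and its two ends are both exactly (\ref{end}), with the same orientation.

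Consequently each end can have any energy $E>-2\pi/\kappa$ if $\Lambda=0$, and any real energy if $\Lambda<0$. In particular, the energy of chiral gravity on $\mathbb{R}\times S^1$ is unbounded below.}

\medskip The idea is that of a cut-and-paste wormhole [20], with a short gravitational wave in place of the shell. The solutions are time dependent, so they do not conflict with the Birkhoff theorem of [8].

\medskip\noindent{\it Proof.} Take
\be
g=a^2\tilde g,\qquad\tilde g=\hat g+(d\phi+A)^2,\qquad dA=2y\,\hat\epsilon,\qquad a=\psi^2 .
\ee
In this section $\hat g$ is a two-dimensional Lorentzian metric with volume form $\hat\epsilon$, $A$ is a one-form, and nothing depends on $\phi$. In a $\tilde g$-orthonormal frame with $e_2=\partial_\phi$, the Kaluza--Klein formulas are
\begin{align}
&\tilde R=\hat R+2y^2,\qquad\tilde G_{AB}=y^2\hat g_{AB},\qquad\tilde G_{A2}=\hat\epsilon_A{}^B\partial_By,\nonumber\\
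&\tilde C_{AB}=\hat\nabla_A\hat\nabla_By-\hat g_{AB}\left(\hat\Box y+\tfrac12y\hat R+4y^3\right),\\
&\tilde C_{A2}=-\hat\epsilon_A{}^B\partial_B\left(\tfrac14\hat R+3y^2\right),\qquad
\tilde\nabla_A\tilde\nabla_2a=-y\,\hat\epsilon_A{}^B\partial_Ba .\nonumber
\end{align}
The Cotton components are those of [21], in our conventions. Under the rescaling, $aC_{\mu\nu}=\tilde C_{\mu\nu}$ and
\be
a\E_{\mu\nu}=a\tilde G_{\mu\nu}-\tilde\nabla_\mu\tilde\nabla_\nu a+8\partial_\mu\psi\,\partial_\nu\psi+\tilde g_{\mu\nu}\left(\tilde\Box a-4(\partial\psi)^2+\Lambda a^3\right).
\ee
Put $\Psi=a-y/\mu$. The $A2$ components of the vacuum equations integrate once, with a constant $I$. Together with the trace and the $AB$ components, which exhaust the equations, they give
\begin{align}
\hat R&=4\mu ay-12y^2-4I,\nonumber\\
8\hat\Box\psi&=(\hat R+2y^2-6\Lambda a^2)\,\psi,\label{red}\\
\hat\nabla_A\hat\nabla_B\Psi-\hat g_{AB}\hat\Box\Psi&=8\partial_A\psi\,\partial_B\psi+\hat g_{AB}\left(W-4(\partial\psi)^2\right),\nonumber
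\end{align}
where $W=\Lambda a^3-ay^2+2y(y^2+I)/\mu$.

With $y=\mu(\psi^2-\Psi)$, these are the Euler--Lagrange equations of $\int\sqrt{-\hat g}\,[\Psi\hat R+8(\partial\psi)^2-2W]$. In the gauge $\hat g=e^{2\Omega}(-dt^2+dX^2)$ they are semilinear wave equations for $(\Omega,\Psi,\psi)$, plus two constraints, the traceless part of the last line. By the Noether identity that traceless tensor is conserved, so it vanishes if it does so initially. For data with vanishing time derivatives the constraints reduce to
\be\label{ode}
\Psi''=4\psi'^2-W(\Psi,\psi),
\ee
where a prime now denotes the derivative along $\hat g$-arc length $l$.

The end (\ref{end}) is a static solution of (\ref{red}) for some $I$, which we now fix. It has $y=j/a$ and $a'=aN$, so $\Psi'=aN(1+j/\mu a^2)>0$ at large $a$. Starting there and moving toward smaller $l$, cut off $\psi'$ smoothly over a short interval, and determine $\Psi$ from (\ref{ode}). Since $\Psi''$ stays bounded, a short enough interval brings us to a point, which we call $l=0$, where $\psi$ has become a constant $\psi_0>0$ and $\Psi'$ is still positive.

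On $[-\varepsilon,0]$ set
\be
\psi=\psi_0+\xi\sqrt\varepsilon\,F(l/\varepsilon),\qquad F\in C_c^\infty(-1,0),\qquad4\int F'^2=1 .
\ee
Then $4\int\psi'^2dl=\xi^2$. For small $\varepsilon$, uniformly in $0\le\xi^2\le2\Psi'(0)$, we have $\psi>0$, the solution of (\ref{ode}) exists with $\Psi$ and $W$ bounded, and
\be
\Psi'(-\varepsilon)=\Psi'(0)-\xi^2+O(\varepsilon).
\ee
By continuity, some $\xi$ gives $\Psi'(-\varepsilon)=0$. Near $l=-\varepsilon$ the function $\psi$ is constant, so (\ref{ode}) is autonomous and reflection invariant there. Even reflection about this point therefore gives smooth two-ended data. The reflection, combined with $\phi\to-\phi$, preserves orientation and exchanges the ends.

Choose the initial $\Omega$ to equal its static value $\log(N/a)$ on the ends. Local existence and finite propagation speed give a smooth solution of (\ref{red}) for $|t|<\tau$, which remains static outside a compact interval. Solving $dA=2y\hat\epsilon$ gives the three-dimensional metric.

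It is not Einstein. Einstein's constraints would keep $ay=j$ and $(a'/a)^2=N(a)^2$ along the whole slice, whereas at the neck $a'=0$ and $N>0$. $\square$

\section{Conclusions}

In twistor gauge the two terms of TMG play different roles. The Einstein term supplies a square, with the sign that the ghost-free theory needs, and the Chern--Simons term supplies only a boundary contribution. On $\mathbb{R}^2$ this proves flat-space positivity, the exclusion of BTZ exteriors, and the positivity conjecture of chiral gravity. Regular non-Einstein solutions of chiral gravity do not exist on such slices, but they do on the cylinder, where energy can be negative. No argument that ignores topology, including one from the SUGRA algebra alone, can therefore establish positivity.

Some cases remain open. For $|\mu\ell|<1$ the identity (\ref{ads}) holds for both chiralities, but we have extracted a bound only from the one with $c_\pm>0$. We have not treated falloffs slower than (\ref{fg}), such as the logarithmic one, nor one-ended slices of higher genus. The solutions of Theorem 4 are constructed for a finite time only. That suffices to determine their energy, but not their eventual fate.

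\section{References}

\noindent 1. S. Deser, R. Jackiw and S. Templeton, {\it Ann. Phys.} {\bf 140}, 372 (1982).

\noindent 2. S. Deser, in {\it Quantum Theory of Gravity}, ed. S.M. Christensen (Hilger, 1984).

\noindent 3. S. Deser, ``A note on positive energy of topologically massive gravity'', arXiv:0907.4135.

\noindent 4. E. Witten, {\it Comm. Math. Phys.} {\bf 80}, 381 (1981).

\noindent 5. G.W. Gibbons, C.N. Pope and E. Sezgin, arXiv:0807.2613.

\noindent 6. E. Sezgin and Y. Tanii, arXiv:0903.3779.

\noindent 7. W. Li, W. Song and A. Strominger, arXiv:0801.4566.

\noindent 8. A. Maloney, W. Song and A. Strominger, arXiv:0903.4573.

\noindent 9. G. Comp\`ere, S. de Buyl and S. Detournay, arXiv:1006.3099.

\noindent 10. M. Ba\~nados, C. Teitelboim and J. Zanelli, {\it Phys. Rev. Lett.} {\bf 69}, 1849 (1992).

\noindent 11. S. Carlip, S. Deser, A. Waldron and D.K. Wise, arXiv:0803.3998; S. Deser and J. Franklin, arXiv:1007.2637.

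\noindent 12. R. Penrose, {\it Proc. Roy. Soc.} {\bf A381}, 53 (1982). For a positivity proof with holomorphic spinors in $D=4$, see A.J. Dougan and L.J. Mason, {\it Phys. Rev. Lett.} {\bf 67}, 2119 (1991).

\noindent 13. J.H. Horne and E. Witten, {\it Phys. Rev. Lett.} {\bf 62}, 501 (1989).

\noindent 14. G. Barnich and B. Oblak, arXiv:1403.3835; R. Wutte, arXiv:2509.00994, and references therein; A.M. McSharry, H.S. Reall and J.E. Santos, arXiv:2609.25218.

\noindent 15. I.N. Vekua, {\it Generalized Analytic Functions} (Pergamon, 1962).

\noindent 16. M. Henneaux, {\it Phys. Rev.} {\bf D29}, 2766 (1984); A. Ashtekar and M. Varadarajan, {\it Phys. Rev.} {\bf D50}, 4944 (1994).

\noindent 17. S.S. Chern, {\it Proc. Amer. Math. Soc.} {\bf 6}, 771 (1955); J. Jost, {\it Two-Dimensional Geometric Variational Problems} (Wiley, 1991), Ch.~3.

\noindent 18. J.D. Brown and M. Henneaux, {\it Comm. Math. Phys.} {\bf 104}, 207 (1986); P. Kraus and F. Larsen, hep-th/0508218; M. Henneaux, C. Mart\'inez and R. Troncoso, arXiv:0901.2874.

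\noindent 19. E.A. Coddington and N. Levinson, {\it Theory of Ordinary Differential Equations} (McGraw-Hill, 1955), Ch.~8.

\noindent 20. M. Visser, {\it Nucl. Phys.} {\bf B328}, 203 (1989). For stationary circular solutions of TMG, see G. Cl\'ement, gr-qc/9404004.

\noindent 21. G. Guralnik, A. Iorio, R. Jackiw and S.-Y. Pi, hep-th/0305117.

\end{document}
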